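\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the convergence of the Calabi flow\\ on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Calabi flow on a closed Riemann surface exists for all time and converges smoothly and exponentially to a metric of constant curvature. The key is an explicit relative entropy, comparable to a squared $L^2$ distance, which decreases relative to every equilibrium at once. Applied to an equilibrium chosen from the solution at time $s$, it gives convergence and the exponential rate in one inequality. All genera are treated together. The proof uses no subsequences, concentration-compactness, Moser--Trudinger inequality, M\"obius normalization or Kazdan--Warner identity.
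\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemann surface with a smooth conformal metric $g_0$. Write $K$ for the Gauss curvature of a metric $g$, and $\Delta_g=\operatorname{div}_g\nabla$. The Calabi flow is
\begin{equation}\label{flow}
\partial_t g=(\Delta_gK)\,g,\qquad g(0)=g_0 .
\end{equation}
Put $\kappa=2\pi\chi(M)/\operatorname{Area}(g_0)$. In terms of K\"ahler potentials the flow reads
\[
g=(1+\Delta_{g_0}\varphi)g_0,\qquad \partial_t\varphi=K-\kappa,\qquad \varphi(0)=0 .
\]
Other conventions differ by constant rescalings of $t$ and $\varphi$.

\begin{theorem}
For every $g_0$, the flow \eqref{flow} has a unique smooth solution for all $t\ge0$. There are a smooth metric $g_\infty$ of constant curvature $\kappa$, conformal to $g_0$ and of the same area, and a number $\gamma>0$, such that
\[
\|g(t)-g_\infty\|_{C^k}\le C_ke^{-\gamma t}\qquad\text{for all }k\ge0,\ t\ge0 .
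\]
The Calabi energy $\int(K-\kappa)^2dA_g$ decays exponentially. The potentials $\varphi(t)$ converge exponentially to a potential of $g_\infty$, in every $C^k$ and in the Mabuchi distance.
\end{theorem}

This contains the main results of Chen's paper \cite{Chen}: Theorems 4.3, 6.2 and 6.4, and Proposition 6.1. The flow is not modified by diffeomorphisms.

\paragraph{Previous proofs.}
There are three standard proofs (see \cite{LWZ}). Each starts from a background metric of constant curvature.
\begin{itemize}
\item Chru\'sciel \cite{Chr} proved the theorem first. His a priori bounds come from the monotonicity of the Calabi energy \cite{Cal} and of the Bondi mass (see also Singleton \cite{Sin}). Convergence and its rate require a further analysis of the solution at large times.
\item Chen \cite{Chen} replaced the Bondi mass by the lower bound for the Liouville energy and a bubbling analysis. He first obtains convergence along subsequences, modulo conformal maps. Decay of the Calabi energy then comes from convergence of spectra and, on $S^2$, the Kazdan--Warner identity. Finally he controls the conformal maps using the metric geometry of the space of K\"ahler potentials and the fact that the flow decreases the Mabuchi distance \cite{CC}.
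\item Struwe \cite{Str} gave a more concise analytic proof along Chen's lines, based on a concentration-compactness theorem for conformal metrics.
\end{itemize}
Chang \cite{Cha} and Chen--Zhu \cite{CZ} address the separate problem of deducing the uniformization theorem from the flow. We do not consider that problem.

\paragraph{What is new.}
The new part is the proof of convergence in Section \ref{sec:conv}, which replaces the whole large-time analysis. Write $g=f^{-2}h$, where $h$ has constant curvature. In the variable $f$, the equilibria are the positive elements $\ell$ of a \emph{linear} space. For every such $\ell$, the quantity
\[
\int_M\frac{f+2\ell}{f^3\ell^2}\,(f-\ell)^2\,dA_h
\]
decreases. Its rate of decrease is comparable to the squared $L^2$ norm $D(t)$ of the trace-free Hessian of $f$, and $D$ controls the distance from $f$ to that linear space. Choosing $\ell$ close to $f(s)$ gives
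\begin{equation}\label{key}
\|f(t)-f(s)\|_{L^2}^2+\int_s^tD(\tau)\,d\tau\le C_0D(s)\qquad(0\le s\le t).
\end{equation}
Exponential convergence follows at once. The inequality holds from time zero, so we never need to know in advance that the flow comes near an equilibrium. The noncompact conformal group of $S^2$ needs no attention.

The remaining ingredients are known, and we prove them in full. On $S^2$, equations \eqref{feq} and \eqref{bondi} below are the Robinson--Trautman equation and the loss formula for the Bondi energy-momentum \cite[(2), (7), (9)]{DMG}. Here they are short consequences of Bochner's formula, and no relativity is needed. Lemma \ref{low} follows Chru\'sciel's idea of combining the Bondi mass with the Calabi energy; its H\"older step also appears in \cite[\S5]{Chen}. Lemma \ref{high} is a standard type of energy estimate. Obtaining a rate from monotonicity relative to all equilibria is familiar in convex optimization, under the name Fej\'er monotonicity \cite{BB}. To my knowledge, \eqref{key} and its use here are new.

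\paragraph{What is assumed.}
We use three classical inputs.
\begin{enumerate}
\item \emph{Uniformization}, as in \cite{Chr,Chen,Str}. There is a metric $h$, conformal to $g_0$ and of the same area, with constant curvature $\kappa$.
\item \emph{Short-time existence} for quasilinear parabolic equations \cite{MM}; see also \cite{CH}. For any smooth initial metric, \eqref{flow} has a unique smooth solution on a maximal interval $[0,T)$, with $T>0$.
\item \emph{Linear analysis on the fixed surface $(M,h)$.} We use the eigenfunction expansion of the Laplacian, the logarithmic bound on its Green function, and the estimate $\|v\|_{H^{2m}}\le C(\|\Delta^mv\|_2+\|v\|_2)$. We also use interpolation between the spaces $H^k$, the embeddings $H^{k+2}\subset C^k$ and $H^1\subset L^p$ for $p<\infty$, and Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|_2\|v\|_{H^1}$.
\end{enumerate}
Here $\|\cdot\|_p$ is the $L^p$ norm. Derivatives, norms and integrals refer to $h$ unless marked with $g$. The positive constants $c,C$ may change from line to line, but never depend on time or on $T$.

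\section{The identities}

Let $Bv=\nabla^2v-\frac12(\Delta v)h$ be the trace-free Hessian, so that $|Bv|^2=|\nabla^2v|^2-\frac12(\Delta v)^2$. Define the self-adjoint operator
\[
L=\tfrac12\Delta^2+\kappa\Delta .
\]
Bochner's formula on $(M,h)$ is
\begin{equation}\label{boch}
\tfrac12\Delta|\nabla v|^2=|\nabla^2v|^2+\langle\nabla v,\nabla\Delta v\rangle+\kappa|\nabla v|^2 .
\end{equation}
It holds for any metric $g$, with $K$ in place of $\kappa$, and integrates to
\begin{equation}\label{intboch}
2\int|B_gv|_g^2\,dA_g=\int\big((\Delta_gv)^2-2K|\nabla v|_g^2\big)\,dA_g .
\end{equation}
For $g=h$ this says that $\|Bv\|_2^2=\int vLv$.

Write the solution as $g=f^{-2}h$ with $f>0$. Then $dA_g=f^{-2}dA_h$, $\Delta_g=f^2\Delta$, and
\begin{equation}\label{curv}
K=f^2(\kappa+\Delta\log f)=\kappa f^2+f\Delta f-|\nabla f|^2 .
\end{equation}

\paragraph{Area.}
The flow is $\partial_t(f^{-2})=\Delta K$. Hence $\int f^{-2}$ is constant, equal to $\operatorname{Area}(h)$.

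\paragraph{Bondi mass.}
Apply $\Delta$ to the last expression in \eqref{curv} and use \eqref{boch}. The terms in $\kappa|\nabla f|^2$ and in $\langle\nabla f,\nabla\Delta f\rangle$ cancel, leaving
\[
\Delta K=2\kappa f\Delta f+f\Delta^2f+(\Delta f)^2-2|\nabla^2f|^2=2fLf-2|Bf|^2 .
\]
So the flow is
\begin{equation}\label{feq}
\partial_tf=-f^4Lf+f^3|Bf|^2 .
\end{equation}
Let $\ell$ be any time-independent function with $L\ell=0$. Multiply \eqref{feq} by $-3\ell f^{-4}$ and integrate. Since $\int\ell Lf=\int fL\ell=0$, we get
\begin{equation}\label{bondi}
\frac{d}{dt}\int\ell f^{-3}=-3\int\frac{\ell}{f}\,|Bf|^2 .
\end{equation}
Taking $\ell=1$ shows that the Bondi mass $\int f^{-3}$ is nonincreasing.

\paragraph{Calabi energy.}
Put $\psi=\Delta_gK$. Then $\partial_t\,dA_g=\psi\,dA_g$ and $\partial_t\log f=-\psi/2$, so \eqref{curv} gives $\partial_tK=-K\psi-\frac12\Delta_g\psi$. Integrating by parts and using \eqref{intboch},
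\begin{equation}\label{calabi}
\frac{d}{dt}\int K^2dA_g=-\int(K\Delta_g\psi+K^2\psi)\,dA_g
=-\int\big((\Delta_gK)^2-2K|\nabla K|_g^2\big)\,dA_g\le0 .
\end{equation}

\section{Uniform bounds and long-time existence}

\begin{lemma}\label{low}
On $[0,T)$ we have $c\le f\le C$ and $\|f\|_{H^2}\le C$.
\end{lemma}

\begin{proof}
By \eqref{bondi} and \eqref{calabi}, the norms $\|1/f\|_3$ and $\|K/f\|_2$ are bounded by their initial values. By \eqref{curv},
\begin{equation}\label{logf}
\Delta\log f=\frac Kf\cdot\frac1f-\kappa .
\end{equation}
Let $G(x,y)$ be the Green function of $h$, normalized to have mean zero in $y$. Its singularity is logarithmic, so $\sup_x\|G(x,\cdot)\|_6<\infty$. If $a$ is the mean of $\log f$, H\"older's inequality gives
\[
|\log f(x)-a|\le\|G(x,\cdot)\|_6\,\|K/f\|_2\,\|1/f\|_3\le C .
\]
Since $\int f^{-2}=\int1$, the function $\log f$ vanishes somewhere. Hence $|\log f|\le C$.

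The right side of \eqref{logf} is now bounded in $L^2$. So $\log f$ is bounded in $H^2$, and $\nabla\log f$ is bounded in $L^4$. Therefore $\Delta f=f(\Delta\log f+|\nabla\log f|^2)$ is bounded in $L^2$.
\end{proof}

\begin{lemma}\label{high}
For every $k$ we have $\|f\|_{H^k}\le C_k$ on $[0,T)$. Consequently $T=\infty$.
\end{lemma}

\begin{proof}
Fix $m\ge2$; constants in this proof may depend on $m$. Put
\[
N=2m,\qquad X=1+\|\Delta^mf\|_2,\qquad Z=X^{1/(N-2)}\ge1 .
\]
Interpolating between $\|f\|_{H^2}\le C$ and $\|f\|_{H^N}\le CX$ gives $\|f\|_{H^j}\le CZ^{j-2}$ for $2\le j\le N$. The Sobolev and Ladyzhenskaya inequalities then give, for $p<\infty$,
\begin{equation}\label{interp}
\|\nabla^jf\|_p\le C_pZ^{j-1}\quad(1\le j<N),\qquad
\|\nabla^jf\|_4\le CZ^{j-3/2}\quad(2\le j<N).
\end{equation}

Apply $\Delta^{m-2}$ to \eqref{feq}. By the Leibniz rule and the bound $f\le C$,
\[
\Delta^{m-2}\partial_tf=-\tfrac12f^4\Delta^mf+R,
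\]
where $|R|$ is at most a constant times a finite sum of products
\[
|\nabla^{j_1}f|\cdots|\nabla^{j_r}f|,\qquad N>j_1\ge\dots\ge j_r\ge1,\qquad j_1+\dots+j_r\le N .
\]
Each product has $L^2$ norm at most $CZ^{N-5/2}$. Indeed, if $j_1=1$, the norm is bounded by \eqref{interp}. If $r=1$, it is at most $C\|f\|_{H^{N-1}}\le CZ^{N-3}$. Otherwise put the first factor in $L^4$ and the others in $L^{4(r-1)}$. Then \eqref{interp} gives the bound $CZ^{N-r-1/2}$, with $r\ge2$.

Thus $\|R\|_2\le CX^\theta$, where $\theta=(N-\frac52)/(N-2)<1$. Let $Y=\|\Delta^{m-1}f\|_2^2$, so that $Y\le CX^2$. Using $f\ge c$ and Young's inequality,
\[
Y'=2\int\Delta^mf\;\Delta^{m-2}\partial_tf\le-c(X-1)^2+CX^{1+\theta}\le-cX^2+C\le-cY+C .
\]
Hence $Y$ is bounded. Since $m$ is arbitrary, all Sobolev norms of $f$ are bounded.

By \eqref{feq}, $\partial_tf$ is also bounded in every $C^k$. If $T$ were finite, $f(t)$ would converge smoothly as $t\to T$ to a function $f(T)\ge c$. Short-time existence would then extend the solution past $T$, a contradiction.
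\end{proof}

\section{Exponential convergence}\label{sec:conv}

We need one linear fact.

\begin{lemma}\label{linear}
For every smooth function $v$ there is a smooth function $\ell$ with
\[
L\ell=0,\qquad 0\le\ell-v\le C\|Bv\|_2 ,
\]
where $C$ depends only on $h$.
\end{lemma}

\begin{proof}
On the $\mu$-eigenspace of $-\Delta$, the operator $L$ is multiplication by $\frac12\mu(\mu-2\kappa)$. This number is nonnegative by \eqref{intboch}. The spectrum is discrete, so whenever this number is nonzero it is at least $c(1+\mu)^2$. Let $w$ be the component of $v$ orthogonal to $\ker L$. Then
\[
\|w\|_\infty^2\le C\|w\|_{H^2}^2\le C\int vLv=C\|Bv\|_2^2 .
\]
Since constants lie in $\ker L$, we can take $\ell=v-w+\|w\|_\infty$.
\end{proof}

\begin{proof}[Proof of the Theorem]
The solution exists for all time by Lemma \ref{high}. Put $D(t)=\|Bf(t)\|_2^2$.

\medskip\noindent\emph{The key inequality.}
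Fix $s\ge0$, and let $\ell$ be given by Lemma \ref{linear} for $v=f(s)$. By Lemma \ref{low},
\begin{equation}\label{ell}
c\le\ell\le C,\qquad\|f(s)-\ell\|_2^2\le CD(s),
\end{equation}
with constants independent of $s$. Keep $\ell$ fixed, and define
\[
\mathcal E(t)=\int\Big(\frac{2\ell}{f^3}-\frac3{f^2}+\frac1{\ell^2}\Big)
=\int\frac{f+2\ell}{f^3\ell^2}\,(f-\ell)^2 .
\]
Both $f$ and $\ell$ lie between positive constants. So the second expression gives
\[
c\|f(t)-\ell\|_2^2\le\mathcal E(t)\le C\|f(t)-\ell\|_2^2 .
\]
In the first expression, $\int f^{-2}$ and $\int\ell^{-2}$ do not depend on $t$. So \eqref{bondi} gives
\[
\mathcal E'(t)=-6\int\frac\ell f\,|Bf|^2\le-cD(t).
\]
Integrating from $s$ to $t\ge s$, we obtain
\[
\|f(t)-\ell\|_2^2+\int_s^tD(\tau)\,d\tau\le C\|f(s)-\ell\|_2^2 .
\]
Together with \eqref{ell} and the triangle inequality, this proves \eqref{key}, with $C_0$ independent of $s$ and $t$.

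\medskip\noindent\emph{Convergence.}
Let $I(s)=\int_s^\infty D(\tau)\,d\tau$. Letting $t\to\infty$ in \eqref{key} shows that $I$ is finite and $I\le-C_0I'$. Hence $I(s)\le I(0)e^{-s/C_0}$.

Given $1\le t\le t'$, choose $s\in[t-1,t]$ with $D(s)\le I(t-1)$. Applying \eqref{key} to $t$ and to $t'$ gives
\[
\|f(t')-f(t)\|_2^2\le4C_0D(s)\le Ce^{-t/C_0}.
\]
By Lemma \ref{high} and the inequality $\|v\|_{H^k}^2\le C_k\|v\|_2\|v\|_{H^{2k}}$, it follows that
\[
\|f(t')-f(t)\|_{H^k}\le C_ke^{-\gamma t}\quad\text{for every }k,\qquad\gamma=\frac1{4C_0}.
\]
So $f(t)$ converges at rate $e^{-\gamma t}$, in every $C^k$, to a smooth function $f_\infty\ge c$. Therefore $g(t)$ converges in the same way to $g_\infty=f_\infty^{-2}h$, and $K$ converges in the same way to the curvature $K_\infty$ of $g_\infty$.

\medskip\noindent\emph{The limit.}
The function $f^{-2}$ is bounded, and its time derivative $\Delta K$ converges to $\Delta K_\infty$. Hence $\Delta K_\infty=0$, and $K_\infty$ is constant. The area is preserved, so $K_\infty=\kappa$ by Gauss--Bonnet. In particular $\int(K-\kappa)^2dA_g\le Ce^{-2\gamma t}$.

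\medskip\noindent\emph{The potentials.}
Since $\|K-\kappa\|_{C^k}\le C_ke^{-\gamma t}$, the potential $\varphi(t)=\int_0^t(K-\kappa)\,d\tau$ converges at the same rate, in every $C^k$, to a potential $\varphi_\infty$ of $g_\infty$. The Mabuchi distance $d$ is the infimum of the lengths
\[
\int_0^1\Big(\int(\partial_\sigma\phi_\sigma)^2\,dA_{g_\sigma}\Big)^{1/2}d\sigma
\]
of paths of potentials $\phi_\sigma$ with $g_\sigma=(1+\Delta_{g_0}\phi_\sigma)g_0>0$. The straight segment from $\varphi(t)$ to $\varphi_\infty$ is such a path, and all its metrics have the same area. Hence
\[
d(\varphi(t),\varphi_\infty)\le\operatorname{Area}(g_0)^{1/2}\,\|\varphi(t)-\varphi_\infty\|_\infty\le Ce^{-\gamma t}.\qedhere
\]
\end{proof}

\paragraph{Remark.}
The positive elements $\ell$ of $\ker L$ are exactly the equilibria. If $L\ell=0$, then $B\ell=0$ by \eqref{intboch}, so $\ell$ is stationary for \eqref{feq}. Conversely, a stationary $f$ has $Bf=0$ by \eqref{bondi}, and then $Lf=0$ by \eqref{feq}. For $\kappa\le0$ these functions are the positive constants. On the unit sphere they are $a+b\cdot x$ with $a>|b|$. Thus $\mathcal E$ is an explicit substitute for the Mabuchi distance to a metric of constant curvature, whose monotonicity \cite{Chen} takes from \cite{CC}.

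\end{document}
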